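\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\PConway}{\boldsymbol{S}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}

\begin{document}

\title[Epimorphisms onto even Heckoid groups]
{Epimorphisms from 2-bridge link groups onto even Heckoid groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F06, 57K10}

\begin{abstract}
Lee and Sakuma determined which simple loops on a $2$-bridge sphere are trivial
in an even Heckoid group, and hence which $2$-bridge link groups map onto it
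preserving the upper meridian pair. We give a short self-contained proof.
Comparing two straight lines in the plane shows that the slope of a trivial loop
is very close to the slope of the relator, and a power of a Dehn twist then
lowers its denominator.
\end{abstract}

\maketitle

\section{Introduction}

For a rational number $r$ and an integer $n\ge 2$, the {\it even Heckoid group}
$G(r;n)$ is obtained from the standard presentation
$\langle a,b \mid u_r\rangle$ of the group of the $2$-bridge link $K(r)$
by replacing the relator with $u_r^n$.
These groups originate in the work of Riley \cite{Riley2}.
Lee and Sakuma \cite{LS-I} defined them explicitly and, in analogy with
\cite{ORS}, constructed epimorphisms onto them from $2$-bridge link groups.
In \cite{LS-II} they proved the converse for non-integral $r$,
by finding all simple loops on the $2$-bridge sphere that are trivial in $G(r;n)$.
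They treated integral $r$ separately in \cite{LS-trivial}.

The proof in \cite{LS-II} rests on the structure theory of the $S$- and
$T$-sequences of $u_r$, developed in \cite{LS} by induction on continued fractions.
That theory yields small cancellation conditions, and these force a trivial loop
to contain a long part of the relator. A second induction, with several cases,
excludes such a part for every slope in a fundamental domain.
For link groups, Kim and Lee \cite{Kim-Lee} simplified the corresponding
inductions, while keeping the $S$-sequences and the continued fractions.

Our aim is a proof, valid for all rational $r$, that needs neither these sequences
nor continued fractions nor a fundamental domain.
One elementary comparison of two lines (Lemma~\ref{lem:comparison})
replaces both inductions. Together with van Kampen's lemma and Euler's formula,
it shows that a trivial loop of slope $s$ satisfies
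\[
0<|s-r|<\frac{1}{np^2},
\]
where $r=q/p$ and both slopes are normalized to lie in $[0,1]$.
This is exactly the condition under which the $n$-th or $(-n)$-th power of the
Dehn twist of slope $r$ lowers the denominator of $s$.
The theorem follows by descent.

Several ingredients are due to Lee and Sakuma: reading $u_r$ from a line,
using the alternation of $a$ and $b$ to restrict the vertex degrees of a
van Kampen diagram, and looking for a face that lies almost entirely on the
boundary \cite{LS,LS-II}. Lemma~\ref{lem:invariance} and the deduction of
Theorem~\ref{thm:epimorphism} are also theirs \cite{LS,LS-I}; we include proofs.
The low and high integers used below correspond to the {\it leaning points}
of a digital line, which are a standard means of controlling slopes in
discrete geometry \cite{DR}.

Section~\ref{sec:results} states the theorems.
Section~\ref{sec:lines} describes the words $u_s$ by lines,
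Section~\ref{sec:diagrams} proves the inequality above,
and Section~\ref{sec:proof} carries out the descent.

\section{Main results}
\label{sec:results}

We use the notation of \cite{LS-I,LS-II}.
Let $\PConway$ be the quotient of $\RR^2-\ZZ^2$ by the maps
$z\mapsto \pm z+2v$ with $v\in\ZZ^2$; it is a four-punctured sphere.
A line of slope $s\in\QQQ=\QQ\cup\{\infty\}$ missing $\ZZ^2$ covers a simple loop
$\alpha_s$ in $\PConway$. We regard $\alpha_s$ as a conjugacy class up to inversion.
The complement of the rational tangle of slope $\infty$ has fundamental group
$F=\pi_1(\PConway)/\llangle\alpha_\infty\rrangle$,
which is free on two meridians $a$ and $b$. The link group and the even Heckoid
group are
\[
G(K(s))=F/\llangle\alpha_s\rrangle,
\qquad
G(r;n)=F/\llangle\alpha_r^n\rrangle .
\]
In either group, the {\it upper meridian pair} is the image of $(a,b)$,
taken up to order, inversion of either member and simultaneous conjugation.

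Fractions are written in lowest terms with nonnegative denominator, and
$\infty=1/0$. Let $\Gamma_\infty$ be the group generated by the reflections
$s\mapsto 2k-s$ with $k\in\ZZ$. For $r=q/p$, the linear map
\[
\tau_r(x,y)=(x,y)+(py-qx)(p,q)
\]
acts on slopes $y/x$ as a parabolic transformation of the Farey tessellation,
by one unit about $r$. Put $C_r(2n)=\langle\tau_r^{2n}\rangle$, and let
$\Gamma(r;n)$ be the group of transformations of $\QQQ$ generated by
$\Gamma_\infty$ and $C_r(2n)$.

The following are \cite[Theorems~2.3 and 2.4]{LS-II},
with integral $r$ allowed.

\begin{theorem}
\label{thm:main}
Let $r\in\QQ$, let $n\ge2$ be an integer, and let $s\in\QQQ$.
The loop $\alpha_s$ is trivial in $G(r;n)$ if and only if
$s\in\Gamma(r;n)\cdot\infty$.
\end{theorem}

\begin{theorem}
\label{thm:epimorphism}
For $r$, $n$ and $s$ as above, an upper-meridian-pair-preserving epimorphism
$G(K(s))\to G(r;n)$ exists if and only if $\Gamma(r;n)\cdot\infty$ contains
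$s$ or $s+1$.
\end{theorem}

\begin{remark}
In \cite{LS-II}, Theorem~\ref{thm:main} is also phrased as follows.
Suppose that $k\le r_1<r<r_2\le k+1$, where $k\in\ZZ$ and a generator of
$C_r(2n)$ takes $r_1$ to $r_2$. Then $\alpha_s$ is nontrivial for all rational $s$ in
$[k,r_1]\cup\{r\}\cup[r_2,k+1]$.
To deduce this, put $X=(\RR\cup\{\infty\})-[k,k+1]$ and $Y=(r_1,r_2)-\{r\}$.
Nontrivial elements of $C_r(2n)$ map $X$ into $Y$, nontrivial elements of
$\Gamma_\infty$ map $Y$ into $X$, and $\Gamma_\infty$ fixes $\infty\in X$.
So the orbit of $\infty$ lies in $X\cup Y$.
\end{remark}

\section{Presentations of even Heckoid groups and lines in the plane}
\label{sec:lines}

The vertical lines $x=i$ with $i\in\ZZ$ project to two arcs in $\PConway$,
one for even $i$ and one for odd $i$. These arcs and the strings of the tangle
bound disks dual to $a$ and $b$, so the class in $F$ of a loop is found by
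recording its signed crossings with the arcs. A $\pi$-rotation about a lattice
point exchanges the unit segments above and below that point and reverses the
direction of crossing. Hence crossing $x=i$ from left to right at height $y$
contributes $c_i^{(-1)^{\lfloor y\rfloor}}$, where $c_i=a$ for even $i$ and
$c_i=b$ for odd $i$.

From now on, a {\it line} is a function $\ell(x)=sx+t$ with $s\in\QQ$ whose graph
misses $\ZZ^2$. We say that $\ell$ {\it reads} the letter
\[
w_\ell(i)=c_i^{(-1)^{\lfloor \ell(i)\rfloor}}
\]
at $i\in\ZZ$. If $s=q'/p'$, this sequence has period $2p'$, and any $2p'$
consecutive letters represent $\alpha_s$. Let $u_s$ be the word read at
$0,1,\dots,2p'-1$ by the line
\[
\ell_s(x)=sx+\frac{1}{2p'} .
\]
This is the usual $2$-bridge relator (see \cite[Section~3]{LS}), and
$G(r;n)=\langle a,b\mid u_r^n\rangle$.
The letters $a^{\pm1}$ and $b^{\pm1}$ alternate cyclically in $u_s$,
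so $u_s$ is cyclically reduced.

Since $\lfloor -y\rfloor=-\lfloor y\rfloor-1$ for $y\notin\ZZ$, the formula for
$w_\ell$ gives the following rules for a line $\ell$ of slope $s$.
\begin{enumerate}
\item[(a)] The line $-\ell(-x)$ has slope $s$ and reads the inverse word.
Thus every cyclic permutation of a nonzero power of $u_s$ is read by a line of
slope $s$.
\item[(b)] For $k\in\ZZ$, the line $2kx+1-\ell(x)$ has slope $2k-s$ and reads
the same word.
\item[(c)] The line $\ell(x+1)$ has slope $s$ and reads, up to a shift, the word
with $a$ and $b$ exchanged.
\item[(d)] The line $\ell(x)+x$ has slope $s+1$ and reads the word with $b$
replaced by $b^{-1}$.
\end{enumerate}

\begin{lemma}
\label{lem:invariance}
The class of $\alpha_s$ in $F$ depends only on the $\Gamma_\infty$-orbit of $s$,
and its class in $G(r;n)$ depends only on the $\Gamma(r;n)$-orbit of $s$.
\end{lemma}

\begin{proof}
The first assertion follows from (b). For the second, note that $\tau_r^2$ induces
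a Dehn twist of $\PConway$ along $\alpha_r$. Indeed, after a change of basis in
$SL(2,\ZZ)$ it is the shear $(x,y)\mapsto(x,y-2x)$, which is one full twist of the
annulus $[0,1]\times\RR/2\ZZ$ obtained by cutting the sphere along the two arcs.
So $\tau_r^{2n}$ changes a loop by inserting $\alpha_r^{\pm n}$ at each crossing
with $\alpha_r$, and this does not affect its class in $G(r;n)$.
\end{proof}

For $g\in\Gamma_\infty$ we have $C_{g(r)}(2n)=gC_r(2n)g^{-1}$.
By this and the lemma, replacing $r$ with $g(r)$ changes neither $\Gamma(r;n)$ nor
the quotient $G(r;n)$ of $F$. We therefore assume from now on that
\[
r=q/p\in[0,1].
\]

Call an integer $i$ {\it low} if $qi\equiv0\pmod p$, and {\it high} if
$qi\equiv-1\pmod p$. Each kind forms one residue class modulo $p$;
the two classes coincide when $p=1$.
The fractional part of $\ell_r(i)$ always lies between $1/(2p)$ and $1-1/(2p)$.
It equals the first value when $i$ is low and the second when $i$ is high.

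\begin{lemma}
\label{lem:comparison}
Let $J$ be an interval of integers containing a low integer $i$ and a high
integer $j$. Suppose that the word read by $\ell_r$ on $J$ is also read, on some
interval, by a line $\ell$ of slope $s\in[0,1]$. Then the following hold.
\begin{enumerate}
\item[(1)] $(s-r)(j-i)<1/p$.
\item[(2)] If $s=r$, then the two readings continue to agree forever in both
directions.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $a^{\pm1}$ are read at even integers, so the two intervals differ by an
even shift. After translating $\ell$ by a vector in $(2\ZZ)^2$, we may assume that
it reads the word on $J$ itself, and that
$\lfloor\ell\rfloor=\lfloor\ell_r\rfloor$ at the first point of $J$.
These two integer parts have the same parity throughout $J$, and each increases by
$0$ or $1$ at every step. Hence they are equal throughout $J$.
Put $d=\ell-\ell_r$. Since $i$ is low and $j$ is high, we get
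\[
d(i)>-\frac1{2p},\qquad d(j)<\frac1{2p}.
\]
Subtracting gives (1). If $s=r$, then $d$ is constant and $|d|<1/(2p)$,
so $\lfloor\ell\rfloor=\lfloor\ell_r\rfloor$ at every integer. This gives (2).
\end{proof}

\section{Van Kampen diagrams}
\label{sec:diagrams}

We use van Kampen's lemma in the following standard form
\cite[Theorem~V.1.1 and Lemma~V.2.1]{Lyndon-Schupp}.

\begin{lemma}[van Kampen]
\label{lem:van-Kampen}
Let $u$ and $v$ be nonempty cyclically reduced words, with $v=1$ in
$\langle a,b\mid u\rangle$. Then there is a finite connected plane graph $M$,
with oriented edges labelled $a$ or $b$, which has the following properties.
\begin{enumerate}
\item[(1)] The boundary cycle of the unbounded region spells a cyclic permutation
of $v^{\pm1}$. The boundary cycle of each bounded region, or {\rm face},
spells a cyclic permutation of $u^{\pm1}$.
\item[(2)] {\rm ($M$ is reduced.)} If an edge has a face on each side, possibly the
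same face, then the two boundary cycles that start along this edge in the same
direction spell different words.
\end{enumerate}
\end{lemma}

The vertices of degree other than $2$ divide $M$ into {\it arcs};
if $M$ is a circle, we regard it as one arc.
An arc is {\it inner} if it has a face on each side, and {\it outer} otherwise.
The arcs in a boundary cycle are counted with multiplicity.

\begin{lemma}
\label{lem:Euler}
If every vertex of $M$ has even degree, then the boundary cycle of some face
consists either of at most three inner arcs, or of one outer arc and at most one
inner arc.
\end{lemma}

\begin{proof}
This is clear if $M$ is a circle. Otherwise, let $M$ have $V$ vertices of degree at
least $4$, $E$ arcs and $f$ faces. Then $E\ge2V$ and $V-E+f=1$, so
\[
2E\le4(E-V)=4f-4 .
\]
Give each face weight $1$ for every inner arc in its boundary cycle and weight $2$
for every outer arc. Each arc contributes at most $2$ to the total weight,
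so the total is less than $4f$. Hence some face has weight at most $3$.
\end{proof}

\begin{proposition}
\label{prop:key}
If $s=q'/p'\in[0,1]$ and $\alpha_s$ is trivial in $G(r;n)$, then
\[
0<|s-r|<\frac{1}{(2n-2)p^2}\le\frac1{np^2}.
\]
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{lem:van-Kampen} for $u=u_r^n$ and $v=u_s$.
The labels $a$ and $b$ alternate around every region, including the unbounded one.
They therefore alternate around every vertex, and all degrees are even.
Let $D$ be a face given by Lemma~\ref{lem:Euler}.
Orient its boundary cycle and number its edges modulo $2np$ so that the $i$-th edge
carries the letter $w_{\ell_r}(i)$. There are $2n$ low edges and $2n$ high edges.

{\it No inner arc of $\partial D$ contains both a low edge and a high edge.}
Indeed, by (a), the boundary word of the face on the other side of the arc is also
read by a line of slope $r$. If the arc contained both kinds of edge,
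Lemma~\ref{lem:comparison}(2) would show that the two faces spell the same word
starting along this arc. This is impossible since $M$ is reduced.

In particular, inner arcs of $\partial D$ have length less than $p$, and three of
them cannot make up a cycle of length $2np\ge4p$.
So $\partial D$ consists of one outer arc and at most one inner arc.
The outer arc then contains all the low edges or all the high edges.
It thus corresponds to an interval $J$ containing $2n$ integers
\[
h,\ h+p,\ \dots,\ h+(2n-1)p
\]
of one kind. Moreover, $J$ contains an integer of the other kind in $[h,h+p)$,
and another in $(h+(2n-2)p,\,h+(2n-1)p]$.
Pair the former with $h+(2n-1)p$ and the latter with $h$.
This gives two pairs $(i,j)$ in $J$ with $i$ low and $j$ high, one with
$j-i>(2n-2)p$ and one with $i-j>(2n-2)p$.

The word on the outer arc is a subword of a cyclic permutation of $u_s^{\pm1}$,
so it is read by a line of slope $s$.
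Applying Lemma~\ref{lem:comparison}(1) to the pair for which $(s-r)(j-i)\ge0$,
we obtain $|s-r|\,(2n-2)p<1/p$.
Finally, comparing lengths gives $2p'\ge|J|>(2n-1)p>2p$, so $s\ne r$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:epimorphism}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\alpha_\infty$ is trivial, the if part follows from
Lemma~\ref{lem:invariance}.

Conversely, suppose that $\alpha_s$ is trivial in $G(r;n)$.
By the same lemma, we may assume that $s=q'/p'$ has the least denominator in its
$\Gamma(r;n)$-orbit. We must show that $p'=0$.
Suppose that $p'>0$. As $\Gamma_\infty$ preserves denominators, we may also assume
that $s\in[0,1]$. Put $\Delta=pq'-qp'$, so that $|s-r|=|\Delta|/(pp')$.
Proposition~\ref{prop:key} gives
\[
0<np\,|\Delta|<p' .
\]
Since $\tau_r^{\pm2n}(p',q')=(p',q')\pm2n\Delta\,(p,q)$,
one of the two slopes $\tau_r^{\pm2n}(s)$ has denominator
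\[
\bigl|\,p'-2np\,|\Delta|\,\bigr|<p' .
\]
This contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epimorphism}]
The case $s=\infty$ is clear, so let $s\in\QQ$.
By the definition of the upper meridian pair, the required epimorphism exists if
and only if $\varphi(\alpha_s)$ is trivial in $G(r;n)$ for one of the eight
automorphisms $\varphi$ of $F$ that permute $\{a^{\pm1},b^{\pm1}\}$.
These automorphisms are generated by the two substitutions in (c) and (d),
and $\alpha_{s+2}=\alpha_s$ in $F$ by Lemma~\ref{lem:invariance}.
So the classes $\varphi(\alpha_s)$ are exactly $\alpha_s$ and $\alpha_{s+1}$,
and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
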